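# Eventual categoricity fails for $L_{\theta,\theta}$ at a compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be strongly compact. We construct a complete $L_{\theta,\theta}$-theory in a finite vocabulary that is categorical in a cardinal $\lambda\ge\theta$ if and only if $\lambda$ is singular. Consequently, if a strongly compact cardinal exists, eventual categoricity in internal size fails for accessible categories, even with amalgamation.

## 1. Introduction

Throughout, $\theta$ is an uncountable strongly compact cardinal, and $I(\lambda,T)$ is the number of models of $T$ of cardinality $\lambda$ up to isomorphism.

Shelah [Sh] began a classification theory for complete $L_{\theta,\theta}$-theories, hoping that it would "help us to resolve the categoricity spectrum". The natural target is an analogue of Morley's theorem. The best previous results are as follows.

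* For $L_{\theta,\omega}$, categoricity in one sufficiently large cardinal implies categoricity in all sufficiently large cardinals. Makkai and Shelah [MS] proved this starting from a successor, and Shelah and Vasey [SV] in general. Given a proper class of strongly compact cardinals, it holds for all abstract elementary classes [SV].
* With infinite quantifiers, failures were known at cardinals of countable cofinality and their successors: Shelah's example under $V=L$ [Sh, §0], and Hilbert spaces under GCH [LRV]. Both failures disappear when cardinality is replaced by the internal size of [BR]. Eventual categoricity in internal size was posed as an open problem in [BGLRV, Question 6.2], [LRV, §1] and [Va, Question 7.1(2)].

We show that the analogue of Morley's theorem is false, for a reason unrelated to cardinal arithmetic.

**Theorem A.** There is a complete $L_{\theta,\theta}$-theory $T$, in a finite finitary vocabulary, such that for every $\lambda=\aleph_\alpha\ge\theta$,
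$$I(\lambda,T)=\begin{cases}1&\text{if $\lambda$ is singular,}\\ |\alpha|&\text{if $\lambda$ is regular.}\end{cases}$$

**Corollary B.** If a strongly compact cardinal exists, there is an accessible category that is categorical in a proper class of internal sizes and has several objects in each of a proper class of others. It has amalgamation and joint embedding, and all its morphisms are monomorphisms.

The models are circular orders with a free action of a free group. Each orbit has a *label*, the left cofinality of its points. A model of size $\lambda$ must have $\lambda$ orbits of each uncountable regular label below $\lambda$. The number of orbits of label $\lambda$ can vary when $\lambda$ is regular, and is zero when $\lambda$ is singular.

The work is to show that there is no other invariant. The obstacle is that a generator satisfying prescribed ping-pong inclusions may have further dynamics that those inclusions do not control. We therefore add a sort of *germs*: infinite sets of generators, almost all of which have no such further dynamics.

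Sections 2–8 are in ZFC. Countable unions of well-orders were studied by Galvin and Laver [La], and Shelah [Sh, §1] used them to obtain a categorical pseudo-elementary class. We also use Klein's ping-pong argument and the sequences of elementary submodels of Davies and Milovich (see [Mi]).

## 2. Circles and ping-pong

A *circle* is a nonempty circularly ordered set, and all actions preserve the circular order. Intervals, "left" and "right" refer to the positive orientation. A *gap* is a cut with no adjacent point. The *label* of $x\in X$ is the cofinality of the linear order $X\setminus\{x\}$.

For $Y\subseteq X$, a *hole* of $Y$ is a maximal nonempty convex subset of $X\setminus Y$. The *ceiling* of $x$ in $Y$ is the first point of $Y$ at or after $x$. We say $Y$ *has ceilings* if every $x\in X$ has one.

An order is *$\sigma$-well-ordered* if it is a countable union of well-ordered subsets (for a circle, after cutting it). All its subsets then have countable coinitiality.

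We write $F(S)$ for the free group on $S$. A *letter* is an element of $S^{\pm1}$, and "begins with" refers to reduced words.

Let $H$ act freely on a circle $Y$, let $S$ be a set of new generators, and put $H^*=H*F(S)$. A *table* is a circle $V\supseteq Y$ with a free $H$-action extending the given one, such that $V\setminus Y$ consists of the distinct orbits of *slots* $b^\pm_{s,k}$ ($s\in S$, $k\in\mathbb Z/n_s$, $n_s\ge1$). For fixed $s$ and sign, the slots must occur in the circular order of $k$. We call $b^\pm_{s,k}$ a slot of the letter $s^{\pm1}$.

Starting from $V$, repeatedly replace translates of slots by translates of open intervals of $V$:
$$g\,b^+_{s,k}\mapsto gs\,(b^-_{s,k},b^-_{s,k+1}),\qquad g\,b^-_{s,k}\mapsto gs^{-1}(b^+_{s,k-1},b^+_{s,k}).$$
Here $(b,b)=V\setminus\{b\}$. By the normal form for free products, each element of the free $H^*$-set $Y^*=H^*\times_HY$ appears exactly once. So $Y^*$ becomes a circle, in which each slot has been *filled* by a convex set.

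This order is clearly $H$-invariant. For $s\in S$, let $V^\pm$ result from $V$ by replacing only the $n_s$ slots of $s^{\pm1}$. The rules give $sV^-=V^+$ as circles, and continuing from either gives the order on $Y^*$. So the order is $H^*$-invariant.

Now suppose $H^*$ acts on a circle $X\supseteq Y$. A *system of blocks* consists of nonempty convex sets $B^\pm_{s,k}$, in circular order for fixed $s$ and sign, such that:

* their $H$-translates are pairwise disjoint and miss $Y$;
* $s$ maps the arc strictly between $B^-_{s,k}$ and $B^-_{s,k+1}$ onto $B^+_{s,k}$.

The system *tiles* if each point of $X$ has an $H^*$-translate outside all $H$-translates of blocks. Regarding the blocks as slots gives a table.

**Lemma 2.1.** For this table, the natural map $Y^*\to X$ is an embedding of circles.

*Proof.* The map $s^{-1}$ sends the arc between $B^+_{s,k-1}$ and $B^+_{s,k}$ onto $B^-_{s,k}$. So each substitution replaces a slot by items that lie, in that order, in the corresponding translate of a block. Induct on the number of rounds of substitution. ∎

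## 3. Standard structures

Our structures have three sorts $X,\Sigma,\Gamma$, a circular order on $X$, an action $\Sigma\times X\to X$, and a membership relation between $\Sigma$ and $\Gamma$.

We build circles $X_\beta$ with free actions of $G_\beta=F(\Sigma_\beta)$, for $\beta\le\Lambda$. Start with $X_0=\{t\}$ and $\Sigma_0=\emptyset$, and take unions at limits. Stage $\beta<\Lambda$ makes one of two moves.

**Point move.** Insert a new point $t_\beta$ immediately left of $t$, equivariantly. The *parameter* of this move is $t$.

**Germ move.** Choose $n\ge1$ and *parameters* $d^\pm_k\in X_\beta$ ($k\in\mathbb Z/n$), lying in $2n$ distinct orbits and in circular order for each sign. Take new generators $s_m$ ($m<\omega$). Immediately left of each parameter $d^\pm_k$, insert equivariantly its own *string*
$$o<p_0<b_0<p_1<b_1<\dots<p_\omega .$$
Here $o$ and the $p_m$ are new points and $b_m$ is the slot $b^\pm_{s_m,k}$. Fill the slots of this table to obtain $X_{\beta+1}$. Each filled slot has a first and a last point.

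A stage *hits* the orbits of its parameters. The *roots* are $t$ and all the points $t_\beta$, $o$, $p_m$ ($m\le\omega$) named in the moves. Each orbit contains exactly one root.

The *parent* of a point born at stage $\beta$ is its ceiling in $X_\beta$, a translate of a parameter. Iterating the parent map reaches $t$ in finitely many steps. The *descendants* of $x$, including $x$ itself, form a convex set with last point $x$.

Put $X=X_\Lambda$ and $\Sigma=\Sigma_\Lambda$. Let $\Gamma$ consist of the subsets of $\Sigma$ that differ finitely from the set $\{s_m:m<\omega\}$ of some germ move. These are the *germs*.

For a germ move, let $B^\pm_{m,k}$ be the set of descendants of the points in the filled slot $b^\pm_{s_m,k}$. It is an interval $(p_m,q]$. Since $s_m$ commutes with ceilings in $X_{\beta+1}$, it maps the arc between $B^-_{m,k}$ and $B^-_{m,k+1}$ onto $B^+_{m,k}$. As $m\to\infty$, the blocks $B^\pm_{m,k}$ increase to a *limit cut* $\ell^\pm_k$, and
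$$s_mx\to\ell^+_k\ \text{ for }x\in(\ell^-_k,\ell^-_{k+1}),\qquad s_m^{-1}x\to\ell^-_k\ \text{ for }x\in(\ell^+_{k-1},\ell^+_k).\tag{1}$$

The resulting structure is *standard* if:

* **(S1)** $\operatorname{cf}\Lambda>\omega$, and the stages hitting $t$ are cofinal in every limit ordinal $\le\Lambda$.
* **(S2)** Each stage $\delta$ of uncountable cofinality is a point move, and $t_\delta$ is never hit.
* **(S3)** Every other root $z\ne t$ is hit at a set of stages of order type $\omega_1$.
* **(S4)** Given pairwise disjoint nonempty open intervals $I^\pm_k$ ($k\in\mathbb Z/n$), in circular order for each sign, some germ has limit cuts $\ell^\pm_k$ ($k\in\mathbb Z/n$) with $\ell^\pm_k$ inside $I^\pm_k$.

**Lemma 3.1.** In a standard structure:

(a) $X$ is $\sigma$-well-ordered.

(b) Every increasing sequence of uncountable regular length has a supremum.

(c) The label of $t$ is $\operatorname{cf}\Lambda$. If $\operatorname{cf}\delta>\omega$, the label of $t_\delta$ is $\operatorname{cf}\delta$. All other roots have label $\omega_1$.

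*Proof.* (a) The $\sigma$-well-ordered orders are closed under suborders, countable unions, and sums over $\sigma$-well-ordered index sets. This handles point moves and each round of substitution. At a limit, cut the circle just after $t$. The children of a point form a sum, indexed by stages, of suborders of earlier circles. So by induction each generation is $\sigma$-well-ordered, and there are countably many generations.

(b) First, at a stage $\alpha$ not of uncountable cofinality, each parameter has countable label in $X_\alpha$. If it was hit before, the earlier hits have countable cofinality and each inserted a set with a last point. Otherwise its label is the one its root had at birth. This is $1$ or $\omega$ for the $p_m$. For $o$ and $t_\beta$ it is the previous label of the parent, to which induction applies.

It follows that a sequence of uncountable cofinality with a supremum in some $X_\delta$ has one in every later $X_\alpha$. The supremum can change only from $gt$ to $gt_\xi$ with $\operatorname{cf}\xi>\omega$, and then never changes again.

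Now prove (b) for $X_\alpha$ by induction on $\alpha$. Point moves are immediate. In a germ move, the table satisfies (b), and the suprema are not slots. Thin a given sequence so that all its terms appear in the same round of substitution. Descend through the finitely many slots containing a tail of it. The sequence is then interleaved with one in a translate of a closed interval of the table, so it has a supremum.

For limit $\alpha$, thin the sequence into one generation. Let $c$ be the deepest common ancestor of a tail of it. The sequence is interleaved with a sequence of children of $c$, whose birth stages are nondecreasing. If these stages are eventually constant, use induction. Otherwise they increase to some $\delta\le\alpha$, and $c$ is the supremum in $X_\delta$.

(c) The sets inserted by successive hits of a root are increasing and cofinal below it. Those inserted left of $t$ before stage $\delta$ are cofinal below $t_\delta$. ∎

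**Lemma 3.2.** There is a standard structure of every cardinality $\lambda\ge\aleph_2$. If $\lambda$ is regular and $1\le\nu\le\lambda$, there is one with exactly $\nu$ orbits of label $\lambda$.

*Proof.* Besides the moves required by (S2), use three operations. Each takes finitely many stages and hits $t$.

1. Make a point move.
2. For a root $z$ as in (S3), make a germ move with $n=1$, $d^+=z$ and $d^-=t$. This puts $s_0t$ in the string left of $z$.
3. For distinct points $g^\pm_kt$, in circular order for each sign, make $2n$ point moves, creating roots $z^\pm_k$. Then make a germ move with parameters $g^\pm_kz^\pm_k$.

For regular $\lambda$, bookkeeping gives a run of length $\lambda$ in which each root as in (S3) receives its $\omega_1$ hits and each instance of operation 3 is performed cofinally often. Concatenate $\xi+1$ such runs, where $|\xi+1|=\nu$. Exactly $\nu$ ordinals $\le\Lambda=\lambda\cdot(\xi+1)$ have cofinality $\lambda$, so Lemma 3.1(c) gives the count.

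For singular $\lambda$, use $\omega_1$ runs of length $\lambda$. In each run, perform once every instance of operations 2 and 3 available at its start.

In both cases translates of $t$ accumulate at every point of an orbit as in (S3), and these orbits accumulate at all other points. So the orbit of $t$ is dense. To get (S4), choose $g^\pm_kt\in I^\pm_k$ and consider an instance of operation 3 performed after the endpoints of the intervals were born. ∎

## 4. Supports and coordinates

Fix a standard structure. For a set $P$ of roots and generators with $t\in P$, let $G_P$ be the group generated by its generators, and let $X_P$ be the union of the $G_P$-orbits of its roots. Call $P$ a *support* if $X_P$ contains the parameters of every stage at which a member of $P$ is born. Unions of supports are supports. By induction on birth stages, every finite set of roots and generators lies in a finite support.

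**Lemma 4.1.** Let $P$ be a support and let $x\in X_P$ be born at stage $\beta$. There is $a\in G_P\cap G_\beta$ such that either $x=az$ for a root $z\in P$ born at $\beta$, or $x$ lies in a filled slot $ab_m$ with $s_m\in P$. The parent of $x$ lies in $X_P$.

*Proof.* Write $x=gz$ with $g\in G_P$ and $z\in P$ a root. Let $a$ be the longest prefix of $g$ in $G_\beta$. The two cases are $a=g$ and $a\neq g$. In both, the parent is $ad$ for a parameter $d$ of stage $\beta$. ∎

**Lemma 4.2.** There are $F(S)$-equivariant maps $h_S:X\to F(S)$, for $S\subseteq\Sigma$, with the following properties. Here $P$ is a support and $W_S(u)=\{x:h_S(x)\text{ begins with the letter }u\}$.

(a) $h_S(X_P)\subseteq F(S\cap P)$.

(b) For each $x$ there is a finite $S_0\subseteq S$ such that $h_{S'}(x)=h_S(x)$ whenever $S_0\subseteq S'\subseteq S$.

(c) If $S\setminus P$ is born at finitely many stages and $s\in S\setminus P$, then $W_S(s^{\pm1})$ is a finite union of intervals $(p,q]$.

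(d) If $S\setminus P$ is born at one stage and $s_m\in S\setminus P$, then $W_S(s_m^{\pm1})=\bigcup_kB^\pm_{m,k}$.

*Proof.* Define $h_S$ on $X_\beta$ recursively, equivariantly for $H_\beta=F(S\cap\Sigma_\beta)$, starting with $h_S(t)=1$. Call a stage *active* if it creates a member of $S$. At an inactive stage, give each new point the value of its parent.

At an active stage $\beta$, let $\Delta$ be $X_{\beta+1}$ minus the $H_\beta$-translates of the filled slots of the new letters from $S^{\pm1}$. For a new point $x\in\Delta$, put $h_S(x)=a$ if $x\in a(o,p_\omega]$ for one of the strings and some $a\in H_\beta$. Otherwise give $x$ the value of its parent.

If a point lies in the translate by $a\in H_\beta$ of a slot of $u$, applying $(au)^{-1}$ shortens its normal form. So every point has an $H_{\beta+1}$-translate in $\Delta$. Conversely, a reduced word $au\cdots$ in $H_{\beta+1}$, with $a\in H_\beta$ and $u$ new, maps $\Delta$ into the $a$-translates of the slots of $u$. Hence $h_S$ has a unique equivariant extension to $X_{\beta+1}$.

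Part (a) follows by induction from Lemma 4.1. For (b), the computation of $h_S(x)$ is finite. It asks only whether certain generators belong to $S$ and whether certain stages are active. Let $S_0$ witness the positive answers.

For (c), let $u=s^{\pm1}$. Call $x$ *exceptional* if exactly one of $x$ and its parent lies in $W_S(u)$. An exceptional point is born at an active stage $\beta$, no earlier than $s$, in an interval $a(o,p_\omega]$ with $a\in H_\beta$. At the birth stage of $s$, the exceptional points are exactly those in the filled slots of $u$.

At a later stage, the values of $h_S$ on $a(o,p_\omega]$ are $a$ or begin with $a$ followed by a new letter. The common parent $ad$ has value $a\,h_S(d)$. So the whole interval is exceptional if exactly one of $a$ and $a\,h_S(d)$ begins with $u$, and otherwise none of it is. The former requires that $a^{-1}$ be a prefix of $h_S(d)$ and that $s$ occur in $h_S(d)$. So it happens for finitely many $a$. By (a), it happens for no $a$ if the stage creates a member of $P$.

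Thus there are finitely many exceptional intervals, and the descendants of each form an interval $(p,q]$ of $X$. The set $W_S(u)$ is their symmetric difference. This proves (c). Under the hypothesis of (d), only the slots of $u$ are exceptional. ∎

**Lemma 4.3.** Let $\beta$ be a germ stage and $P_0\subseteq P$ supports. Suppose that $P\setminus P_0$ is born at finitely many stages, and that no member of $P_0$ and only finitely many members of $P$ are born at $\beta$. Then each limit cut of stage $\beta$ lies inside an open interval missing $X_P$, and these cuts lie in distinct $G_P$-orbits.

*Proof.* Enlarge $P$ finitely so that $X_P$ contains the parameters of $\beta$. Consider a string with limit cut $\ell$. By Lemma 4.1, for large $m$ no point of $X_P$ descends from $p_m$ or from a point of the slot $b_m$. So $X_P$ does not accumulate at $\ell$ from the left.

This remains true if we add to $P$ all the points $p'_m$ of a different string. Hence no element of $G_P$ carries the limit cut of that string to $\ell$.

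For the right side, put $q_0=p_\omega$. If some stage creating a member of $P$ hits $q_i$, take the first such stage, and let $q_{i+1}$ be the first point of the set it inserts immediately left of $q_i$. Each $q_i$ is born together with its root. Inductively, no member of $P_0$ is born with $q_{i+1}$, since otherwise the root of $q_i$ would belong to $P_0$. The birth stages increase, so the process stops at some $q_j$.

By Lemma 4.1, a point of $X_P$ in $(\ell,q_j)$ would be a proper descendant of $q_0$, then of $q_1$, and so on up to $q_j$. This is impossible. ∎

## 5. Elementary substructures

Let $\mathbf K$ be the class of structures isomorphic to an $L_{\omega_1,\omega_1}$-elementary substructure of a standard structure. Fix such a substructure $M\prec N$. From now on $X,\Sigma,\Gamma$ and $G=F(\Sigma)$ refer to $M$, and labels are computed in $M$. Roots, supports, the sets $X^N_P$ and the maps $h_S$ refer to $N$.

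**Lemma 5.1.**

(a) $X$ is $\sigma$-well-ordered, all labels are uncountable, and every gap has cofinality $\omega$ on both sides. The trace on $X$ of an interval $(p,q]$ of $N$, unless empty or all of $X$, is an interval with endpoints in $X$.

(b) Each germ of $M$ has the same members in $M$ as in $N$. Its limit cuts are gaps, approached from both sides by points of $X$. Condition (S4) holds in $M$, and every orbit is dense.

(c) There is an equivariant map $\rho:X\to G$ with the following property. Call $z$ a *base point* if $\rho(z)=1$. For each base point $z$ of label $\kappa$, the order $X\setminus\{z\}$ is the union of a continuous strictly increasing chain $(Z^z_i)_{i<\kappa}$ of initial segments, such that $\sup Z^z_i$ is a base point whenever $\operatorname{cf}i>\omega$.

(d) If $|M|=\lambda\ge\aleph_2$, there are $\lambda$ orbits of each uncountable regular label $\kappa<\lambda$. If $\lambda$ is regular, there is an orbit of label $\lambda$.

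*Proof.* (a) Uncountability of labels is expressible in $L_{\omega_1,\omega_1}$. So is the statement that each decreasing $\omega$-sequence either has an infimum or determines the same gap as an increasing $\omega$-sequence. Both hold in $N$ by Lemma 3.1. Since coinitialities are countable, this gives the claim about gaps. By elementarity, no point of $N$ lies in a gap of $X$, which gives the claim about traces.

(b) Germs are countable. Formula (1) defines the limit cuts, up to a common shift of indices, using countable quantifiers. So the claims follow by elementarity. Density follows from (S4) and (1) with $n=1$.

(c) For $x\in X$, let $e(x)$ be the supremum in $N$ of the points of $X$ to the left of $x$. Write $e(x)=gr$ with $r$ a root. Let $\rho(x)$ be obtained from $g$ by deleting all letters outside $\Sigma^{\pm1}$. This map is equivariant.

Let $z$ be a base point of label $\kappa$. If $\kappa=\omega_1$, any chain works. Otherwise $e(z)$ is $gt_\delta$ or $gt$; put $\delta=\Lambda$ in the second case. For limit $j<\delta$, let $c_j$ be the cut of $N$ just after the points inserted left of $t$ before stage $j$. The cuts $gc_j$ increase continuously to $e(z)$.

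Take any continuous chain $(Z_i)_{i<\kappa}$ exhausting $X\setminus\{z\}$. For a club of $i$, the set $Z_i$ is cofinal below some $gc_j$. If also $\operatorname{cf}i>\omega$, then $e(\sup Z_i)=gt_j$, so $\sup Z_i$ is a base point. Restrict the chain to this club.

(d) Freeness gives $|\Sigma|\le|X|$. Different stages have disjoint sets of generators, so $|\Gamma|\le|\Sigma|$. Thus $|X|=\lambda$. By (a), for each uncountable regular $\mu\le\lambda$ there is an increasing $\mu$-sequence, hence a point of label $\mu$. For $\kappa<\mu$, part (c) then gives $\mu$ base points of label $\kappa$. ∎

## 6. Ceilings

Fix a large regular $\chi$. A *submodel* is an elementary submodel of $(H(\chi),\in)$ containing $M$, $N$, the construction of $N$, and the data of Lemma 5.1(c). For a union $E$ of submodels, put
$$\Sigma_E=\Sigma\cap E,\qquad G_E=F(\Sigma_E),\qquad Y_E=G_E\cdot(X\cap E).$$
The roots and generators of $N$ in $E$, together with $t$, form a support $P_E$, and $Y_E\subseteq X^N_{P_E}$.

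**Lemma 6.1.** Let $\mathcal Y$ be a submodel.

(a) $X\cap\mathcal Y$ has ceilings.

(b) If $E\in\mathcal Y$ is a union of submodels and $Y_E$ has ceilings, then so does $Y_{E\cup\mathcal Y}$.

*Proof.* (a) Cut the circle just after a point of $\mathcal Y$. A point $x\notin\mathcal Y$ belongs to a well-ordered set $W\in\mathcal Y$. Let $Z$ be the part of $W$ below the first element of $W\cap\mathcal Y$ above $x$, or all of $W$ if there is no such element. Then $x\in Z\in\mathcal Y$ and $Z\cap\mathcal Y<x$. So $Z$ has uncountable cofinality, and it has a supremum $c\in\mathcal Y$. Any point of $\mathcal Y$ below $c$ lies below a point of $Z\cap\mathcal Y$. Thus $c$ is the ceiling of $x$.

(b) Put $S=\Sigma_{E\cup\mathcal Y}$ and let $x\notin Y_{E\cup\mathcal Y}$. After translating, assume $h_S(x)=1$. Let $c$ be the ceiling of $x$ in $Y_E$. We may assume $Y_{E\cup\mathcal Y}$ meets $(x,c)$.

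We claim that for each $y\in Y_{E\cup\mathcal Y}\cap(x,c)$ there are $a\in G_E$ and $y'\in X\cap\mathcal Y$ with $x<ay'\le y$.

Put $g=h_S(y)$. By Lemma 4.2(a), $g^{-1}y$ lies in $Y_E$ or in $\mathcal Y$. If $g\in G_E$, it must lie in $\mathcal Y$, and we take $a=g$.

Otherwise $g$ begins with $au$, where $a\in G_E$ and $u$ is a letter outside $G_E$. By Lemma 4.2(b), choose $S'\subseteq S$, a finite extension of $\Sigma_E$, with $h_{S'}(x)=1$ and $h_{S'}(y)=g$. Then $S'\in\mathcal Y$. Let $I$ be the convex component of $W_{S'}(u)\cap X$ containing $a^{-1}y$. There are finitely many components, so $I\in\mathcal Y$. The set $aI$ misses $Y_E$ and $x$, so it lies in $(x,c)$. Since $I$ has countable coinitiality, $I\cap\mathcal Y$ is coinitial in it. This proves the claim.

For each such $a$, the point $a^{-1}c$ is the ceiling of $y'$ in $Y_E$, so it belongs to $\mathcal Y$. By freeness, all these $a$ lie in one coset $a_0(G\cap\mathcal Y)$. So the ceiling of $x$ in $a_0(X\cap\mathcal Y)$ is its ceiling in $Y_{E\cup\mathcal Y}$. ∎

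**Lemma 6.2.** Let $(\mathcal X_\beta)_{\beta<\alpha}$, with $\alpha>0$, be countable submodels, each containing the sequence of its predecessors as an element. If $E$ is their union, then $Y_E$ has ceilings.

*Proof.* The Cantor normal form splits $\alpha$ into finitely many intervals $[\alpha_0,\alpha_0+\omega^\xi)$. Given $\beta,\beta'<\omega^\xi$, put $\delta=\alpha_0+(\beta\oplus\beta')$, using the natural sum. Both $\alpha_0+\beta$ and $\alpha_0+\beta'$ arise by deleting terms from the normal form of $\delta$, so both belong to $\mathcal X_\delta$. Hence the submodels indexed by each interval are directed under inclusion. Their union is a submodel, and it has the union of all earlier ones as an element. Apply Lemma 6.1 finitely many times. ∎

## 7. Extending partial isomorphisms

A *part* of $M$ is a pair $D=(\Sigma_D,X_D)$, where $\Sigma_D\subseteq\Sigma$ and $X_D\subseteq X$ is nonempty and invariant under $G_D=F(\Sigma_D)$. It is *good* if:

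* **(G1)** $gX_D\cap X_D=\emptyset$ for all $g\in G\setminus G_D$;
* **(G2)** no hole of $X_D$ has a first or last element;
* **(G3)** every hole has at least one endpoint in $X_D$.

By (G3), $G_D$ then acts freely on the holes.

Let $E$ be a union of submodels, possibly empty. Call $D$ *finite over $E$* if it is generated by $\Sigma_E$, the closure $\overline{Y_E}$ in the order topology of $X$, finitely many points and generators, and the members of finitely many germs. A germ is *new* over $D$ if no finite variant of it is contained in $\Sigma_D$.

In the next two lemmas, $D$ is good and finite over $E$.

**Lemma 7.1.** Consider a germ of $M$ that is new over $D$, coming from a stage with generators $s_m$.

(a) Its limit cuts lie inside holes of $X_D$, and in distinct $G_D$-orbits.

(b) For all large $m_0$, the $s_m$ with $m\ge m_0$ belong to $\Sigma\setminus\Sigma_D$. For any set $R$ of them, every point of $X$ has an $F(\Sigma_D\cup R)$-translate outside all $G_D$-translates of the blocks $B^\pm_{m,k}$ with $s_m\in R$.

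*Proof.* No member of $P_E$ is born at this stage. Otherwise one of the submodels making up $E$ would contain the stage, hence a variant of the germ belonging to $M$, and all members of that variant.

Add to $P_E$ the members of the finitely many germs generating $D$, and a suitable finite set. This gives a support $P\supseteq\Sigma_D$ such that $X_D$ lies in the closure of $X\cap X^N_P$. Lemma 4.3 gives (a).

For (b), apply Lemma 4.2(d) to $S=\Sigma_D\cup R$, and translate the given point so that its value under $h_S$ is $1$. ∎

The lemma says that the known blocks of almost every member of a germ tile. An arbitrary generator also has a tiling system, though we cannot predict the number of blocks.

**Lemma 7.2.** Every $s\in\Sigma\setminus\Sigma_D$ has a finite tiling system of blocks over $(G_D,X_D)$. Each block can be enlarged on both sides to a closed interval so that the $G_D$-translates of these intervals remain pairwise disjoint and miss $X_D$.

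*Proof.* Put $S=\Sigma_D\cup\{s\}$ and $H=F(S)$. Consider the tree with vertices $gG_D$ ($g\in H$) and an edge $g\epsilon$ from $gG_D$ to $gsG_D$ for each $g\in H$. Write $v_0=G_D$, and define the equivariant map $\phi(x)=h_S(x)G_D$ on $X$.

The preimage of the half-tree beyond $\epsilon$ is $W=W_S(s)\cap X$. By Lemmas 4.2(c) and 5.1(a), this is a finite union of intervals with endpoints in $X$. We will modify $\phi$ so that it equals $v_0$ on $X_D$ and crosses edges one at a time.

Call an $H$-orbit *special* if it contains an endpoint of $W$, or a point of $X_D$ at which $\phi\ne v_0$. There are finitely many special orbits. Indeed, $\phi=v_0$ on $Y_E$. At a point whose orbit contains no endpoint of $W$, the side of each edge on which $\phi$ lies is locally constant. So $\phi=v_0$ at such points of $\overline{Y_E}$. Apart from the orbits meeting $\overline{Y_E}$, only finitely many orbits meet $X_D$.

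Choose a representative $q$ of each special orbit, in $X_D$ if possible. Put $\psi(q)=v_0$ if $q\in X_D$, and $\psi(q)=\phi(q)$ otherwise.

Let $x$ tend to $q$ from one side. For each edge, the side containing $\phi(x)$ is eventually constant. It differs from the side containing $\phi(q)$ only for edges $g\epsilon$ such that $g^{-1}q$ is an endpoint of $W$. By freeness there are finitely many such edges. So the limiting sides are those of a vertex $v=gv_0$.

Suppose $v\ne\psi(q)$. By (G1) and the choice of $q$, the point $g^{-1}q$ lies in a hole $J$. The set where $\phi\ne v_0$ is the union of the $G_D$-translates of $W$ and of $s^{-1}(X\setminus W)$. Only finitely many of these translates have an endpoint in $J$. Hence $\phi$ is constantly $v$ on an open interval $L$ adjacent to $q$ on the given side, with $g^{-1}L\subseteq J$.

We obtain finitely many intervals $L$ in this way. An element of $H$ carrying one point of $\phi^{-1}(v_0)$ to another lies in $G_D$, and $G_D$ acts freely on holes. So each $L$ meets only finitely many $H$-translates of these intervals, and contains only finitely many points of special orbits. Shrink the intervals so that their $H$-translates are pairwise disjoint and the closure of each $L$ contains no special point except $q$. They then miss $HX_D$.

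Subdivide each $L$ into nondegenerate intervals along which $\psi$ runs through the vertices of the geodesic from $v$ to $\psi(q)$, with value $\psi(q)$ next to $q$. Extend equivariantly, and put $\psi=\phi$ elsewhere. Then $\psi=v_0$ on $X_D$.

Let $U^+$ be the $\psi$-preimage of the half-tree beyond $\epsilon$. Only finitely many translates of a finite geodesic contain $\epsilon$. So $U^+$ differs from $W$ only within finitely many translates of the sets $L$ and $\{q\}$, and it is a finite union of intervals. At each special point, both limiting vertices now equal the value of $\psi$. So every endpoint of $U^+$ is a translate of a subdivision point, where $\psi$ passes between the constant values $v_0$ and $sv_0$.

Take as blocks the components of $U^+$ and of $U^-=s^{-1}(X\setminus U^+)$. Their $G_D$-translates partition $\{x:\psi(x)\neq v_0\}$, so they form a tiling system. Each block is flanked by intervals that miss $X_D$ and on which $\psi=v_0$. Each hole contains finitely many translates of blocks, so the required enlargements exist. ∎

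Now fix $M,M'\in\mathbf K$ of cardinality $\lambda\ge\aleph_2$, and a bijection between their sets of orbits of label $\lambda$. For singular $\lambda$ both sets are empty. From now on submodels contain the data of both structures and this bijection.

A *matching* is an isomorphism $\pi:D\to D'$ of the circles with actions, between good parts of size $<\lambda$, such that:

* $\pi$ preserves labels and respects the fixed bijection;
* a cut of $X_D$ is occupied by a hole exactly when the corresponding cut of $X_{D'}$ is;
* a subset of $\Sigma_D$ is a germ exactly when its image is.

**Lemma 7.3.** Let $\pi$ be a matching between parts finite over $E$. Given a point, generator or germ of $M$, finitely many steps extend $\pi$ to a matching whose domain includes it (for a germ, a finite variant). Each step $D\to D_1$ produces a matching between parts finite over $E$, and on both sides satisfies:

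$(*)$ Only finitely many $G_D$-orbits of holes of $X_D$ meet $X_{D_1}$. Every left limit point of $X_{D_1}$ is a $G_{D_1}$-translate of a left limit point of $X_D$.

*Proof.* There are three kinds of step. Each preserves (G1), because representatives of the $G_{D_1}$-orbits remain in distinct $G$-orbits. The condition on germs is preserved because a step adds either finitely many generators, or one germ on each side.

**Point step.** Suppose $Gy$ misses $X_D$, and let $J$ be the hole containing $y$. By Lemma 5.1(b),(d), choose $y'$ in the corresponding hole, with the same label and with orbit missing $X_{D'}$. For label $\lambda$, use the prescribed orbit. Map $gy$ to $\pi(g)y'$ for $g\in G_D$. Each translate of $J$ is split into two holes, and all requirements follow.

A point whose orbit meets $X_D$ is obtained by adding finitely many generators. So it remains to treat generators and germs.

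By *windows* we mean holes $I^\pm_k$ ($k\in\mathbb Z/n$) with both endpoints in $X_D$, lying in $2n$ distinct $G_D$-orbits and in circular order for each sign. Given windows, (S4) provides a germ of $M'$ with limit cuts inside the corresponding holes. This germ is new over $D'$, since otherwise (1) would make $X_{D'}$ accumulate at one of these cuts. Write $s'_m$ for the generators of its stage. For large $m$, the traces on $X'$ of the blocks of $s'_m$ lie inside the corresponding windows, with room on both sides. They are nonempty, since they contain images of window endpoints.

**Generator step.** Let $s\notin\Sigma_D$, and take the blocks given by Lemma 7.2. By point steps, add a point from a fresh orbit just outside each end of each block. We may therefore assume that each block lies inside its own window, with room on both sides.

Map $s$ to $s'_m$ for a large $m$. The two tables are isomorphic, so Lemma 2.1 extends $\pi$ to the generated parts. Both systems tile, by Lemmas 7.2 and 7.1(b).

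On either side, then, each point outside $X_{D_1}$ has a translate in one of two places. One is an old hole not equivalent to a window, which remains a hole. The other is the part of a window outside its block. If a window with left endpoint $v$ contains a block of $u$, the first point of $X_{D_1}$ in that block is $uw$, where $w$ is the right endpoint of another window. So the remaining holes are the translates of these intervals $(v,uw)$. This description is the same on both sides. It gives (G2), (G3), the correspondence of holes, and $(*)$.

**Germ step.** Consider a new germ, with generators $s_m$. By Lemma 7.1(a) and point steps, we may assume its limit cuts lie inside windows. For a sufficiently large $m_0$, map $s_m$ to $s'_m$ for all $m\ge m_0$.

Each window $(v,w)$ contains an increasing $\omega$-sequence of blocks, converging to a gap $\ell$ and leaving room after $v$. Again the tables are isomorphic and both systems tile. We describe the holes, on either side.

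Call the part of a window before its first block, or between consecutive blocks, a *space*. By tiling, each point outside $X_{D_1}$ has a translate in an old hole not equivalent to a window, in an interval $(\ell,w)$, or in a space. The first two kinds of set are holes satisfying (G2) and (G3).

For $u=s_m^{\pm1}$, the right end of a block of $u$ is the $u$-image of the left end of a block of $u^{-1}$. By induction on $m$, therefore, every nonempty space lies in a hole whose left endpoint is a translate of the left endpoint of a window.

Such a hole has no last element. To see this, work in $N$, where every space is nonempty. Every block begins with the image of a space. So each $x\in X$ in a space is followed by some $x^+\in X^N$ with $[x,x^+]\cap X_{D_1}=\emptyset$. By countable coinitiality and elementarity, $X$ meets $(x,x^+)$.

Thus the remaining holes are exactly the translates of the holes immediately right of the points $v$. Again the description is the same on both sides, and it gives all the requirements. ∎

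## 8. Classification

**Theorem 8.1.** Two members of $\mathbf K$ of cardinality $\lambda\ge\aleph_2$ are isomorphic if and only if they have the same number of orbits of label $\lambda$.

*Proof.* Necessity is clear. For sufficiency, keep the notation of Section 7, and enumerate $M$ and $M'$ in length $\lambda$.

We build countable submodels $\mathcal X_\alpha$ and increasing matchings $\pi_\alpha$, for $\alpha<\lambda$. Let $\pi_0$ match two single points of label $\omega_1$. Put $E_\alpha=\bigcup_{\beta<\alpha}\mathcal X_\beta$ and $Y_\alpha=Y_{E_\alpha}$. For $\alpha>0$, the domain of $\pi_\alpha$ will be $(\Sigma_{E_\alpha},\overline{Y_\alpha})$, and its range will be the corresponding part of $M'$.

Given $\pi_\alpha$, choose $\mathcal X_\alpha$ containing the construction so far and the $\alpha$-th elements of $M$ and $M'$. Apply Lemma 7.3 in both directions, in an $\omega$-sequence of steps, to treat every element of $M\cap\mathcal X_\alpha$ and $M'\cap\mathcal X_\alpha$. By elementarity, each step can be chosen in $\mathcal X_\alpha$. The generators and orbit representatives it adds then belong to $\mathcal X_\alpha$.

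It remains to define $\pi_\alpha$ for $\alpha>0$, successor or limit. Let $\pi^*$ be the union of all matchings built so far. Its points lie in $\overline{Y_\alpha}$. It maps $X\cap\mathcal X_\beta$ onto $X'\cap\mathcal X_\beta$ for each $\beta<\alpha$, hence $Y_\alpha$ onto $Y'_\alpha$. Also $\rho(Y_\alpha)\subseteq G_{E_\alpha}$, so every point of $Y_\alpha$ is a $G_{E_\alpha}$-translate of a base point in $Y_\alpha$.

We first show that $\pi^*$ preserves being a left limit point of $Y_\alpha$, in both directions. An orbit that first entered the domain when an earlier closure was taken consists of left limit points, and so does its image. Let $z\in Y_\alpha$ be the base point of any other orbit, and let $\kappa$ be its label. Put
$$\delta(z)=\sup\bigcup\{\mathcal X_\beta\cap\kappa:\beta<\alpha,\ z\in\mathcal X_\beta\},$$
and write $Z^z_\kappa=X\setminus\{z\}$.

**Claim.** $Y_\alpha\setminus\{z\}$ is a cofinal subset of $Z^z_{\delta(z)}$.

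If $z\in\mathcal X_\beta$, then $(X\cap\mathcal X_\beta)\setminus\{z\}$ is cofinal in $Z^z_{\sup(\mathcal X_\beta\cap\kappa)}$. This gives cofinality. For the inclusion, assume $\delta(z)<\kappa$, and follow the hole immediately left of $z$ through the construction.

Suppose a step chosen in $\mathcal X_\beta$ puts $z$ in the domain or changes this hole. Then $z\in\mathcal X_\beta$. In the second case this holds because, by $(*)$, the submodel contains a translate of the hole, hence a translate of $z$. By $(*)$, (G1) and induction, $z$ is not a left limit point of the new domain. By elementarity, the new domain minus $z$ lies in $Z^z_i$ for some $i\in\mathcal X_\beta\cap\kappa$.

Other steps leave the hole unchanged, and unions and closures add at most a supremum. If such a supremum belongs to $Y_\alpha$, some $\mathcal X_\beta$ chosen after it entered the domain meets its orbit. That submodel then contains a translate of the adjacent hole, hence $z$, so a later step changes the hole. This proves the claim.

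Let $z'$ be the base point in the orbit of $\pi^*(z)$. It has label $\kappa$ and belongs to the same submodels $\mathcal X_\beta$ as $z$. So $\delta(z')=\delta(z)$. By the claim, $z$ is a left limit point of $Y_\alpha$ exactly when $\pi^*(z)$ is one of $Y'_\alpha$, namely when $\delta(z)=\kappa$.

By Lemma 6.2, $Y_\alpha$ has ceilings. Its holes therefore lie immediately left of those $c\in Y_\alpha$ that are not left limit points, and $\pi^*$ matches these holes. Such a hole contains a point of $\overline{Y_\alpha}$ exactly when $Y_\alpha\setminus\{c\}$ has uncountable cofinality. That point is the first element of the hole, and its label is this cofinality, which is less than $\lambda$.

Hence $\pi^*$ extends uniquely to an isomorphism $\pi_\alpha$ of the closures, preserving labels and holes. The closures have size at most $|\alpha|+\aleph_0$, and they satisfy (G2) and (G3).

By the claim, each point of $\overline{Y_\alpha}\setminus Y_\alpha$ is a $G_{E_\alpha}$-translate of some $\sup Z^z_{\delta(z)}$ with $\operatorname{cf}\delta(z)>\omega$. This supremum is a base point by Lemma 5.1(c). So $\rho(\overline{Y_\alpha})\subseteq G_{E_\alpha}$, which gives (G1).

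Finally, a germ contained in $\Sigma_{E_\alpha}$ has a finite variant belonging to some $\mathcal X_\beta$ with $\beta<\alpha$. So a variant was already matched with a germ, and the same holds in $M'$. Thus $\pi_\alpha$ is a matching.

The union of the $\pi_\alpha$ is an isomorphism from $M$ onto $M'$. ∎

## 9. Proofs of the main results

*Proof of Theorem A.* An ultrapower of a standard structure $N$ by a countably complete ultrafilter is isomorphic to a standard structure. Indeed, it is $j(N)$, where $j$ is the ultrapower embedding of the universe into a transitive class closed under $\omega$-sequences. The moves and conditions (S1)–(S4) are absolute for such a class.

Let $T$ be the $L_{\theta,\theta}$-theory of a standard structure $N_0$ of size $\theta$. Suppose $M\models T$. Every subset of size $<\theta$ of the $L_{\theta,\theta}$-elementary diagram of $M$ can be realized in $N_0$. By strong compactness, there is a fine $\theta$-complete ultrafilter on the set of these subsets. Łoś's theorem then embeds $M$ elementarily in an ultrapower of $N_0$. So $M\in\mathbf K$.

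Conversely, let $N$ be standard of size at least $\theta$. Choose a singular $\mu=\mu^{<\theta}>\theta$. The ultrapowers of $N$ and $N_0$ by a fine $\theta$-complete ultrafilter on $[\mu]^{<\theta}$ have size at least $\mu$. By the downward Löwenheim–Skolem theorem, each has an $L_{\theta,\theta}$-elementary substructure of size $\mu$. These substructures are isomorphic by Theorem 8.1. So $N\models T$.

Now let $\lambda=\aleph_\alpha\ge\theta$, and apply Theorem 8.1 with Lemmas 3.2 and 5.1(d). If $\lambda$ is singular, $T$ has exactly one model of size $\lambda$. If $\lambda$ is regular, its models of size $\lambda$ correspond to the cardinals $\nu$ with $1\le\nu\le\lambda$. There are $|\alpha|$ of these. ∎

*Proof of Corollary B.* Take the models of $T$ with $L_{\theta,\theta}$-elementary embeddings. This category is accessible [AR, 5.42], and compactness gives amalgamation and joint embedding [Sh, §0]. For $\lambda$ singular or a successor, an object has internal size $\lambda$ when $\lambda^+$ is the least regular $\kappa$ for which it is $\kappa$-presentable.

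A model of size $\mu\ge\theta$ is $\mu^+$-presentable. A model of size greater than $\mu^{<\theta}$ is not, since it is a $\mu^+$-directed union of proper elementary submodels. By Solovay's theorem [So], $\mu^{<\theta}=\mu$ for all regular $\mu\ge\theta$.

So internal size $\lambda$ is equivalent to cardinality $\lambda$ in two cases: when $\lambda$ is singular of cofinality at least $\theta$, and when $\lambda=\mu^+$ with $\mu\ge\theta$ regular. By Theorem A, the category is categorical in the first case and has several objects in the second. ∎

Three questions remain. Does categoricity of an $L_{\theta,\theta}$-theory in a large *successor* cardinal transfer? Does eventual categoricity in internal size hold for theories without the order property? Can Corollary B be proved in ZFC?

## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

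[BR] T. Beke and J. Rosický, Abstract elementary classes and accessible categories, *Ann. Pure Appl. Logic* 163 (2012), 2008–2017.

[BGLRV] W. Boney, R. Grossberg, M. Lieberman, J. Rosický and S. Vasey, $\mu$-Abstract elementary classes and other generalizations, *J. Pure Appl. Algebra* 220 (2016); arXiv:1509.07377.

[La] R. Laver, On Fraïssé's order type conjecture, *Ann. of Math.* 93 (1971), 89–111.

[LRV] M. Lieberman, J. Rosický and S. Vasey, Internal sizes in $\mu$-abstract elementary classes, arXiv:1708.06782.

[Mi] D. Milovich, On the strong Freese–Nation property, arXiv:1412.7443.

[MS] M. Makkai and S. Shelah, Categoricity of theories in $L_{\kappa,\omega}$, with $\kappa$ a compact cardinal, *Ann. Pure Appl. Logic* 47 (1990), 41–97.

[Sh] S. Shelah, Model theory for a compact cardinal, arXiv:1303.5247.

[So] R. Solovay, Strongly compact cardinals and the GCH, in *Proceedings of the Tarski Symposium*, Amer. Math. Soc., 1974.

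[SV] S. Shelah and S. Vasey, Categoricity and multidimensional diagrams, arXiv:1805.06291.

[Va] S. Vasey, Accessible categories, set theory, and model theory: an invitation, arXiv:1904.11307.
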